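# Orthogonal Statistical Learning with Ill-Posed Nuisance Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study learning problems whose risk depends on a nuisance parameter that solves a linear conditional moment equation with an unknown operator, as in instrumental variable regression, proximal causal inference and off-policy evaluation. Such a nuisance need not be identified, and existing second-order guarantees for general function classes restrict the ill-posedness of its equation. We show that no restriction is needed. We construct a first stage that flattens the orthogonal loss over a confidence set for the nuisance and can be followed by any algorithm for the target. Its error is minimax optimal in terms of metric entropy. If the operator maps the nuisance classes into known classes of the same complexity, oracle rates hold under the entropy conditions that Foster and Syrgkanis found for regression nuisances, however ill-posed the problem is. Without this knowledge the conditions are stricter, and we determine them. For scalar targets, finite entropy integrals suffice for root-$n$ normal inference, with no source, closedness or uniqueness condition. We also give confidence intervals that remain uniformly valid under arbitrarily weak instruments and match the oracle Wald interval when the solutions are unique.

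## 1 Introduction

Learning a treatment effect or a policy from observational data requires auxiliary functions that are of no interest in themselves. Foster and Syrgkanis (2023) showed that under Neyman orthogonality, errors in these nuisance parameters affect the excess risk only at second order. The target can then be learned at the *oracle rate*, as if the nuisance were known. Their theory starts from an accurate estimate of the nuisance. With unobserved confounders such an estimate may not exist, and they list instrumental variables among the problems their results do not reach.

Consider proximal causal inference (Miao et al., 2018; Cui et al., 2024). We observe covariates $V$, a binary treatment $D$, an outcome $Y$, and two proxies $W_1,W_2$ for a hidden confounder. Under the identifying assumptions of that literature, the conditional treatment effect is $\mathbb E[h_0(W_1,1,V)-h_0(W_1,0,V)\mid V]$, where
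$$\mathbb E[Y-h_0(W_1,D,V)\mid W_2,D,V]=0 .$$
A second function $q_0$ solves an adjoint equation. To learn the effect, one regresses the doubly robust pseudo-outcome
$$\varphi(h,q)=h(W_1,1,V)-h(W_1,0,V)+q(W_2,D,V)\,\big(Y-h(W_1,D,V)\big)$$
on $V$, with estimates in place of $h$ and $q$.

Let $T$ be the conditional expectation operator in the first equation. The data control the *weak* error $\|T(h-h_0)\|$. The usual bias bound multiplies the weak error of one nuisance by the *strong* error of the other, such as $\|h-h_0\|$. The strong error may decay logarithmically, or not at all. Existing analyses therefore assume source conditions or similar bounds on ill-posedness, and their guarantees deteriorate as these bounds weaken. This leads to our main question: *what does ill-posedness of the nuisance cost in learning the target?*

We answer it with the following procedure.

> **Meta-Algorithm 1 (Localize, Balance, Learn).** Input: independent samples $S_1,S_2,S_3$ of size $n$.
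> - Use $S_1$ to find sets $\widehat{\mathcal H},\widehat{\mathcal Q}$ of functions that nearly solve the two equations.
> - Pick $\hat h\in\widehat{\mathcal H}$. Use $S_2$ to pick $\hat q\in\widehat{\mathcal Q}$ so that the empirical loss varies as little as possible when $h$ ranges over a net of $\widehat{\mathcal H}$.
> - Run any learning algorithm on $S_3$ with the pseudo-outcome $\varphi(\hat h,\hat q)$.

The net contains a point that is close to $h_0$ in the strong sense, although we cannot tell which point it is. At that point the bias is of second order. Balancing transfers this property to $\hat h$.

**Overview of results.** Let the nuisance classes have metric entropy of order $u^{-p}$ at scale $u$.

1. *Oracle rates for every operator.* Suppose the operator and its adjoint map these classes into known critic classes of the same entropy. Then the nuisance adds $n^{-1/2}+n^{-2/(2+p)}$ to slow rates, and the square of this to fast rates. These are the terms Foster and Syrgkanis obtain for regression nuisances.
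2. *Optimality.* Without critic classes, $n^{-2/(2+p)}$ becomes $n^{-1/p}$. Both terms are unimprovable, even for well-posed operators. We also find the minimax exponent when the classes have different complexities. It shows that a simple solution to one equation cannot compensate for a complex solution to the other.
3. *Inference.* For $p<2$, a scalar target admits root-$n$ normal inference whenever the classes contain solutions. For $p>2$, root-$n$ estimation is impossible in general.

### 1.1 Related work

**Functionals of inverse problems.** Severini and Tripathi (2012) showed that solvability of the adjoint equation is necessary for root-$n$ estimation. Ai and Chen (2003) and Chen and Pouzo (2015) use weak norms to analyze sieve estimators.

For general function classes, the strongest inference result we know is that of Bennett et al. (2023), which builds on Dikkala et al. (2020), Ghassami et al. (2022) and Bennett et al. (2022). It assumes critic classes and a source condition of order $\beta>0$. It also requires critical radii $o(n^{-a})$, where
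$$a=\min\Big\{\frac{1+\min(\beta,1)}{2+4\min(\beta,1)},\ \frac{1+\beta}{4\beta}\Big\}.$$
For entropy exponent $p$, this means $p<1$ when $\beta=1$, and forces $p\to0$ as $\beta\to0$. Theorem 5 allows every $p<2$ and uses neither source conditions nor critics. For function-valued targets, the oracle rates of Yang et al. (2023) also depend on the degree of ill-posedness.

**Minimax and balancing estimators.** Uehara et al. (2020), Jiang and Huang (2020) and Kallus et al. (2021) proved first-order bounds from realizability of both solutions alone. Our scalar upper bound without critics is essentially theirs. Balancing around a pilot estimate was used for regression nuisances by Hirshberg and Wager (2021), and Gu et al. (2026) analyze a related adversarial estimator in the partially linear model. Our localization step uses the criterion of Dikkala et al. (2020), and our use of nets follows Yang and Barron (1999) and Rakhlin et al. (2017). What is new is that balancing over a net of a weak-norm confidence set gives second-order error for every operator, uniformly over a target class, and that this error is optimal.

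**Inference.** Shapiro (2008) derived the limit law of empirical saddle values, which is generally not normal when solutions are not unique. Luedtke and van der Laan (2016) restore normality for nonunique optimal policies by evaluating on fresh data, and we use the same device. Zhang et al. (2023) treat nonunique bridge functions with series estimators.

Smucler et al. (2025) show that Wald intervals are not uniformly valid under weak dependence, and pose the construction of valid sets as an open problem. See also Graham and Rotnitzky (2026) on local alternatives. Theorem 6 solves that problem when a primal solution lies in a known class with finite entropy integral. It uses a projection in the spirit of Anderson and Rubin (1949) and Jiang and Huang (2020).

**Limitations.** The risk must be affine in the nuisance. We measure nuisance entropy in the supremum norm, which is more demanding than empirical $L_2$ entropy or a critical radius, though it lets us dispense with moment comparison assumptions. Our lower bounds are worst-case over classes of given entropy, and particular classes may admit faster rates. Like other net-based methods, the meta-algorithm is not computationally efficient in general.

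### 1.2 Organization

Section 2 sets up the framework and Section 3 proves the main theorems. Section 4 gives sharp conditions for oracle rates, and Section 5 treats inference. The remaining proofs are in the appendix.

## 2 Framework: Statistical Learning with an Ill-Posed Nuisance Component

We observe i.i.d. copies of a random vector $O\sim P$. Let $X$ and $Z$ be subvectors of $O$, and let $V$ be a possibly empty subvector of both. The letters $h,q,f$ denote bounded measurable functions of $X,Z,V$, respectively. We write $Pg$ for the expectation over $O$ alone, $P_n$ for an empirical mean, and $\|\cdot\|$ for the $L_2(P)$ norm.

The problem is specified by known functions $m(h)$, $\tilde m(q)$ and $b(h,q)$ of $O$, each linear in $h$ and in $q$.

**Assumption 1 (Regularity).** There is $B\ge1$ such that for all $h,q,f$:

- **a)** $\|m(h)\|_\infty\le B\|h\|_\infty$, $\ \|\tilde m(q)\|_\infty\le B\|q\|_\infty$, and $\|b(h,q)\|_\infty\le B\|h\|_\infty\|q\|_\infty$.
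- **b)** $\|m(h)\|\le B\|h\|$, $\ \|\tilde m(q)\|\le B\|q\|$, and $\|b(h,q)\|\le B\min\{\|h\|\|q\|_\infty,\|h\|_\infty\|q\|\}$.
- **c)** $m(fh)=f\,m(h)$, $\ \tilde m(fq)=f\,\tilde m(q)$, and $b(fh,q)=b(h,fq)=f\,b(h,q)$.

By (b), there are $Th\in L_2(Z)$ and $T^*q\in L_2(X)$ with $Pb(h,q)=\langle Th,q\rangle=\langle h,T^*q\rangle$. They satisfy $\|Th\|\le B\|h\|_\infty$ and $\|T^*q\|\le B\|q\|_\infty$. We never assume a lower bound on $T$.

**Assumption 2 (Realizability).** Known classes $\mathcal H,\mathcal Q$ of functions bounded by $1$ contain a *primal solution* $h_0$ and a *dual solution* $q_0$:
$$Pb(h_0,q)=P\tilde m(q)\quad\forall q,\qquad\qquad Pb(h,q_0)=Pm(h)\quad\forall h .$$

Neither solution has to be unique. Bounds other than $1$ are handled by rescaling.

**Example 1 (Instrumental variables).** Let $b(h,q)=h(X)q(Z)$, $\tilde m(q)=Yq(Z)$ and $m(h)=Ah(X)$, with $Y$ and $A$ bounded and observed. The equations are $\mathbb E[Y-h_0(X)\mid Z]=0$ and $\mathbb E[A-q_0(Z)\mid X]=0$.

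**Example 2 (Proximal causal inference).** Take $X=(W_1,D,V)$, $Z=(W_2,D,V)$, the same $b$ and $\tilde m$, and $m(h)=h(W_1,1,V)-h(W_1,0,V)$. Assumption 1 holds if $\Pr(D=1\mid W_1,V)$ is bounded away from $0$ and $1$.

**Example 3 (Off-policy evaluation).** Let $O=(s,a,R,s')$ and $X=Z=(s,a)$, with $V$ empty. For a policy $\pi$, discount $\gamma$ and initial state-action law $\nu$, take
$$m(h)=(1-\gamma)\!\int\! h\,d\nu,\qquad \tilde m(q)=Rq(s,a),\qquad b(h,q)=q(s,a)\big(h(s,a)-\gamma h(s',\pi(s'))\big).$$
Assumption 1 holds if $R$ is bounded and both $\nu$ and the law of $(s',\pi(s'))$ have bounded densities relative to the law of $(s,a)$.

Define
$$\tau_0(V)=\mathbb E[m(h_0)\mid V],\qquad \psi=Pm(h_0),\qquad \varphi(h,q)=m(h)+\tilde m(q)-b(h,q).$$
Applying the two equations to $fq$ and $fh$ gives
$$\mathrm{Bias}_f(h,q):=P[f\varphi(h,q)]-P[f\tau_0]=-P[f\,b(h-h_0,q-q_0)].$$
In particular, $\tau_0$ and $\psi$ do not depend on the choice of solutions. Moving $f$ into either argument of $b$ and using Cauchy–Schwarz,
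$$|\mathrm{Bias}_f(h,q)|\le\|f\|\min\big\{\|h-h_0\|_\infty\|T^*(q-q_0)\|,\ \|q-q_0\|_\infty\|T(h-h_0)\|\big\}.\tag{1}$$

The target class $\Theta$ consists of functions of $V$ bounded by $1$. For a known nuisance-free loss $\ell$, the risk and the plug-in risk are
$$L(\theta)=P\ell(\theta)-P[\theta\tau_0],\qquad \widehat L(\theta)=P\ell(\theta)-P[\theta\,\varphi(\hat h,\hat q)].$$
The *linear loss* $\ell=0$ gives policy learning. The *square loss* $\ell(\theta)=\theta^2/2$ gives $L(\theta)=\frac12\|\theta-\tau_0\|^2$ up to an additive constant. In all cases,
$$L(\theta)-L(\theta')=\widehat L(\theta)-\widehat L(\theta')+\mathrm{Bias}_{\theta-\theta'}(\hat h,\hat q).\tag{2}$$
We let $\theta^\star$ be a minimizer of $L$ over $\Theta$.

**Notation.** $N(\mathcal G,u)$ is the least number of sup-norm balls of radius $u$ that cover $\mathcal G$. A *$u$-skeleton* of $\mathcal G$ is a maximal subset with pairwise sup-distances greater than $2u$. It has at most $N(\mathcal G,u)$ elements, and every member of $\mathcal G$ is within $2u$ of one of them.

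For independent random signs $\xi_i$, let $\mathcal R_n(\mathcal W)=\mathbb E\sup_{f\in\mathcal W}|n^{-1}\sum_i\xi_if(O_i)|$. Let $\mathcal W(r)=\{f\in\mathcal W:\|f\|\le r\}$ and $\mathrm{star}(\mathcal W)=\{cf:c\in[0,1],f\in\mathcal W\}$. Unless stated otherwise, $C$ depends only on $B$ and may change from line to line. Suprema and selections are assumed measurable.

## 3 Orthogonal Statistical Learning by Balancing

Throughout this section, Assumptions 1 and 2 hold and $t\ge1$ is a confidence parameter.

### 3.1 The First Stage

**Definition 1 (Admissible radius).** A radius $\delta_h\in(0,1)$ is admissible if the learner has a finite set $\mathcal F_h$ of functions of $Z$, bounded by $2B$, such that
$$\sup_{h\in\mathcal H}\min_{k\in\mathcal F_h}\|T(h-h_0)-k\|\le\delta_h,\qquad n\delta_h^2\ge t+\log|\mathcal F_h|+\log N(\mathcal H,\delta_h).$$
The radius $\delta_h=1$ is always admissible and requires no critics. Admissible $\delta_q$ are defined symmetrically, using $T^*$ and $\mathcal Q$.

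**Localization.** If $\delta_h=1$, let $\widehat{\mathcal H}=\mathcal H$. Otherwise, for each $g$ in a $\delta_h$-skeleton of $\mathcal H$, compute on $S_1$
$$J(g)=\max_{k\in\mathcal F_h}P_n\big[2b(g,k)-2\tilde m(k)-k^2\big].$$
Let $\widehat{\mathcal H}$ consist of all $h\in\mathcal H$ within sup-distance $2\delta_h$ of a skeleton point with $J(g)\le C_0\delta_h^2$. The constant $C_0$ depends only on $B$ and is fixed in the proof of the next lemma. Define $\widehat{\mathcal Q}$ symmetrically. If either set is empty, the algorithm's output is arbitrary.

**Lemma 1.** With probability at least $1-2e^{-t}$, we have $h_0\in\widehat{\mathcal H}$, $q_0\in\widehat{\mathcal Q}$, and
$$\sup_{h\in\widehat{\mathcal H}}\|T(h-h_0)\|\le C\delta_h,\qquad \sup_{q\in\widehat{\mathcal Q}}\|T^*(q-q_0)\|\le C\delta_q .$$

**Balancing.** Fix scales $\eta_h,\eta_q\in(0,1]$. Let $\mathcal H'$ be an $\eta_h$-skeleton of $\widehat{\mathcal H}$, let $\mathcal Q'$ be an $\eta_q$-skeleton of $\widehat{\mathcal Q}$, and pick any $\hat h\in\mathcal H'$. Given a class $\mathcal W$ of functions of $V$ bounded by $2$, and $\lambda\in\{0,1\}$, let $\hat q$ minimize over $\mathcal Q'$ the following criterion, computed on $S_2$:
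$$\Gamma(q)=\max_{h\in\mathcal H'}\ \sup_{f\in\mathcal W}\Big\{\big|P_n\big[f\,(\varphi(h,q)-\varphi(\hat h,q))\big]\big|-\lambda P_nf^2\Big\}.$$

The error is governed by
$$\varepsilon_n=\eta_h\delta_q+\eta_q\delta_h+\frac1{\sqrt n}\int_0^1\Big(\sqrt{\log N(\mathcal H,u\vee\eta_h)}+\sqrt{\log N(\mathcal Q,u\vee\eta_q)}\Big)\,du .\tag{3}$$
In an ordinary truncated entropy integral, truncating at scale $\eta$ costs $\eta$. Here it costs only $\eta$ times a weak error. No measure of ill-posedness appears.

**Theorem 1.** Each of the following holds with probability at least $1-4e^{-t}$.

- **a)** If $\lambda=0$, then
$$\sup_{f\in\mathcal W}|\mathrm{Bias}_f(\hat h,\hat q)|\le C\big(\varepsilon_n+\mathcal R_n(\mathcal W)+\sqrt{t/n}\big).$$
- **b)** Let $\lambda=1$ and $\mathcal W=\mathrm{star}(\mathcal W)$. If $r\ge\varepsilon_n+\sqrt{t/n}$ and $\mathcal R_n(\mathcal W(r))\le r^2$, then
$$|\mathrm{Bias}_f(\hat h,\hat q)|\le Cr(\|f\|+r)\qquad\text{for all }f\in\mathcal W.$$

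The proof uses a deviation bound for products, which is proved in Appendix B.

**Lemma 2.** Let $\mathcal W$ and $\mathcal G$ be classes bounded by $K\ge1$, with $\mathcal G$ finite. Put
$$w=n^{-1/2}\Big(\sqrt t+\int_0^K\sqrt{\log N(\mathcal G,u)}\,du\Big).$$

- **a)** If $\|f\|\le\rho$ on $\mathcal W$, then with probability at least $1-e^{-t}$,
$$\sup_{f\in\mathcal W,\,g\in\mathcal G}|(P_n-P)(fg)|\le C_K\big(\mathcal R_n(\mathcal W)+\rho w+w^2\big).$$
- **b)** If $\mathcal W=\mathrm{star}(\mathcal W)$, $\mathcal R_n(\mathcal W(r))\le r^2$ and $w\le Kr$, then with probability at least $1-2e^{-t}$, for all $f\in\mathcal W$ and $g\in\mathcal G$,
$$|(P_n-P)(fg)|\le C_Kr(\|f\|+r),\qquad |(P_n-P)f^2|\le\tfrac14\|f\|^2+C_Kr^2 .$$

**Proof of Theorem 1.** Condition on $S_1$ and on the event of Lemma 1. Let
$$g_{h,q}=\varphi(h,q)-\varphi(\hat h,q)=m(h-\hat h)-b(h-\hat h,q),\qquad \mathcal G=\{g_{h,q}:h\in\mathcal H',\ q\in\mathcal Q'\}.$$
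These functions are bounded by $4B$, and $g_{h,q}$ is $2B$-Lipschitz in each index in the sup norm. Hence
$$N(\mathcal G,8Bu)\le N(\mathcal H',u)\,N(\mathcal Q',u)\le N(\mathcal H,u\vee\eta_h)\,N(\mathcal Q,u\vee\eta_q).$$
So Lemma 2 applies with $w\le C(\varepsilon_n+\sqrt{t/n})$.

There are $\tilde h\in\mathcal H'$ and $\tilde q\in\mathcal Q'$ with $\|\tilde h-h_0\|_\infty\le2\eta_h$ and $\|\tilde q-q_0\|_\infty\le2\eta_q$. By (1) and Lemma 1, for all $h\in\mathcal H'$ and $q\in\mathcal Q'$,
$$|\mathrm{Bias}_f(\tilde h,q)|\le C\eta_h\delta_q\|f\|,\qquad|\mathrm{Bias}_f(h,\tilde q)|\le C\eta_q\delta_h\|f\|.$$
Since $P[fg_{h,q}]=\mathrm{Bias}_f(h,q)-\mathrm{Bias}_f(\hat h,q)$, it follows that
$$|P[fg_{h,\tilde q}]|\le C\varepsilon_n\|f\|\quad\text{for all }h\in\mathcal H',\tag{4}$$
$$|\mathrm{Bias}_f(\hat h,\hat q)|\le|P[fg_{\tilde h,\hat q}]|+C\varepsilon_n\|f\|.\tag{5}$$

For (a), let $\Delta=\sup_{f,g}|(P_n-P)(fg)|$. Since $\Delta$ is also bounded by a constant, Lemma 2(a) gives $\Delta\le C(\mathcal R_n(\mathcal W)+w)$. By (4), $\Gamma(\hat q)\le\Gamma(\tilde q)\le C\varepsilon_n+\Delta$. Thus $|P[fg_{\tilde h,\hat q}]|\le C\varepsilon_n+2\Delta$, and (5) gives the claim.

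For (b), Lemma 2(b) and (4) give
$$\Gamma(\hat q)\le\Gamma(\tilde q)\le\sup_f\big\{Cr(\|f\|+r)-\tfrac34\|f\|^2\big\}\le Cr^2 .$$
For $f\in\mathcal W(r)$ we therefore have
$$|P[fg_{\tilde h,\hat q}]|\le\Gamma(\hat q)+P_nf^2+Cr^2\le Cr^2.$$
If $\|f\|>r$, applying this to $rf/\|f\|$ gives $|P[fg_{\tilde h,\hat q}]|\le Cr\|f\|$. Now use (5). ∎

### 3.2 Slow and Fast Rates

The target algorithm enters only through its performance on the plug-in problem, which is an ordinary learning problem.

**Theorem 2.** Suppose that the target algorithm returns $\hat\theta\in\Theta$ with $\widehat L(\hat\theta)-\widehat L(\theta^\star)\le\mathrm{Rate}$ with probability at least $1-e^{-t}$. Each of the following holds with probability at least $1-5e^{-t}$.

- **a)** *Slow rates.* With $\mathcal W=\Theta-\Theta$ and $\lambda=0$,
$$L(\hat\theta)-L(\theta^\star)\le\mathrm{Rate}+C\big(\varepsilon_n+\mathcal R_n(\Theta)+\sqrt{t/n}\big).$$
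- **b)** *Fast rates.* Suppose $L(\theta)-L(\theta^\star)\ge\mu\|\theta-\theta^\star\|^2$ on $\Theta$ for some $\mu\in(0,1]$. With $\mathcal W=\mathrm{star}(\Theta-\Theta)$, $\lambda=1$, and $r$ as in Theorem 1(b),
$$L(\hat\theta)-L(\theta^\star)\le2\,\mathrm{Rate}+Cr^2/\mu .$$

**Proof.** Combine (2) with Theorem 1. For (b), use $Cr\|\hat\theta-\theta^\star\|\le\frac\mu2\|\hat\theta-\theta^\star\|^2+C^2r^2/(2\mu)$ and rearrange. ∎

The terms involving $\Theta$ are the usual complexities for learning without a nuisance. Thus the nuisance costs $\varepsilon_n$ in the slow regime and $\varepsilon_n^2$ in the fast regime.

## 4 Instantiating the Main Results: Sharp Conditions for Oracle Rates

A class $\mathcal G$ has *complexity* $p>0$ if $\log N(\mathcal G,u)\le Ku^{-p}$ for all $u\in(0,1]$. Let $\mathcal H,\mathcal Q,\Theta$ have complexities $p_h,p_q,p_\theta$.

The primal *critic complexity* is $p_h'\ge p_h$ if a known class of complexity $p_h'$, bounded by $2B$, contains $T(h-h_0)$ for every $h\in\mathcal H$. This is the usual closedness assumption. We set $p_h'=\infty$ if no such class is assumed. Define $p_q'\ge p_q$ symmetrically, and let
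$$\kappa=\min\{\kappa(p_q,p_h'),\ \kappa(p_h,p_q')\},\qquad \kappa(p,p')=\begin{cases}\dfrac12,&p\le2,\\[2mm]\dfrac1p+\dfrac{1-2/p}{2+p'},&p>2.\end{cases}$$
For $p>2$, we have $\kappa(p,p)=2/(2+p)$ and $\kappa(p,\infty)=1/p$.

**Theorem 3 (Upper bounds).** Under Assumptions 1 and 2, Meta-Algorithm 1 can be configured to achieve the following at any fixed confidence level.

- **a)** For the scalar target, $|\hat\psi-\psi|=\tilde O(n^{-\kappa})$.
- **b)** For the linear loss, the excess risk is $\tilde O(n^{-\min\{1/2,\,1/p_\theta\}}+n^{-\kappa})$.
- **c)** For the square loss with $\tau_0\in\Theta$, it is $\tilde O(n^{-2/(2+p_\theta)}+n^{-2\kappa})$.
- **d)** For the square loss with $\Theta$ convex, it is $\tilde O(n^{-\min\{2/(2+p_\theta),\,1/p_\theta\}}+n^{-2\kappa})$.

The hidden constants depend only on $B$, $K$, the exponents and the confidence level. Logarithmic factors occur only if one of $p_h,p_q,p_\theta$ equals $2$.

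The first terms in (b)–(d) are the oracle rates of Foster and Syrgkanis (2023). The nuisance terms cannot be improved.

**Theorem 4 (Lower bounds).** Fix any exponents as above. There are $c,K>0$ such that for every $n$, Example 1 admits classes of these complexities, with $V$ empty and $\Theta=[-1,1]$, and a family of distributions satisfying all the assumptions, with the following property. Every algorithm using $n$ observations has, under some member of the family and with probability at least $3/8$:

- error at least $cn^{-\kappa}$, if it estimates $\psi$;
- excess risk at least $cn^{-\kappa}$, if the loss is linear;
- excess risk at least $cn^{-2\kappa}$, if the loss is the square loss.

Suppose in addition that $\kappa<1/2$, and that either $p_h'=p_q'=\infty$ or all four nuisance exponents are equal. Then the family can be chosen so that every nonzero singular value of $T$ lies in $[1/4,1]$.

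Comparing exponents gives a complete description of when oracle rates are possible.

**Corollary 1.** Let $p_h=p_q=p$. Up to logarithmic factors, the oracle rate is attainable for all classes of the given complexities if and only if the following condition holds.

| Problem | Critics of complexity $p$ | No critics |
|---|---|---|
| Scalar target | $p\le2$ | $p\le2$ |
| Linear loss | $p\le\max\{2,\,2p_\theta-2\}$ | $p\le\max\{2,\,p_\theta\}$ |
| Square loss, $\tau_0\in\Theta$ | $p\le2p_\theta+2$ | $p\le p_\theta+2$ |
| Square loss, $\Theta$ convex | $p\le\max\{2p_\theta+2,\,4p_\theta-2\}$ | $p\le\max\{p_\theta+2,\,2p_\theta\}$ |

The thresholds in the middle column are those that Foster and Syrgkanis proved sufficient for regression nuisances. By the last part of Theorem 4, no source condition improves either column.

Ill-posed problems do differ from regression when the exponents are unequal. We have $\kappa<1/2$ as soon as *either* $p_h$ or $p_q$ exceeds $2$. The proof shows that this remains so when the other solution class has only two elements. Over all operators, one therefore cannot trade the complexity of one nuisance against the other to obtain a root-$n$ rate.

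## 5 Inference for Scalar Targets

In this section Assumption 1 holds, and $\mathcal H,\mathcal Q$ are closed in the sup norm and have finite entropy integrals:
$$\int_0^1\Big(\sqrt{\log N(\mathcal H,u)}+\sqrt{\log N(\mathcal Q,u)}\Big)\,du<\infty .$$
This covers all complexities below $2$. No critic classes are assumed.

Let $e_1,e_2,\dots$ enumerate the indicators of boxes with rational corners, in the space of $X$ or of $Z$ as the context requires. Put $\mathcal K=\{\sum_jc_j2^{-j}e_j:|c_j|\le1\}$.

### 5.1 Asymptotic Normality

Let $\bar{\mathcal H}$ and $\bar{\mathcal Q}$ be the closed convex hulls of $\mathcal H+\mathcal K$ and $\mathcal Q+\mathcal K$. They are compact in the sup norm. By the minimax theorem, the game $\min_{h\in\bar{\mathcal H}}\max_{q\in\bar{\mathcal Q}}P_n\varphi(h,q)$ has a saddle point $(\hat h,\hat q)$.

**Theorem 5.** Fix any $P$ satisfying Assumption 2.

- **a)** $P\varphi(\hat h,\hat q)-\psi=o_P(n^{-1/2})$.
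- **b)** Suppose $\mathrm{Var}\,\varphi(h,q)>0$ for all pairs of solutions in $\bar{\mathcal H}\times\bar{\mathcal Q}$. Let $\hat\psi$ and $\hat\sigma$ be the mean and standard deviation of $\varphi(\hat h,\hat q)$ on a second sample of size $n$. Then $\sqrt n(\hat\psi-\psi)/\hat\sigma\Rightarrow\mathcal N(0,1)$.
- **c)** If the solutions are unique up to null sets, then without any sample splitting,
$$P_n\varphi(\hat h,\hat q)=P_n\varphi(h_0,q_0)+o_P(n^{-1/2}).$$

In (b), the estimates $\hat h$ and $\hat q$ need not converge. In (c), the estimator is equivalent to that of an oracle who knows both solutions.

### 5.2 Uniformly Valid Intervals

Theorem 5 is pointwise in $P$. For uniform validity, take a first sample of size $n_1=\lceil\gamma n\rceil$, where $\gamma>0$ is any constant, and define
$$\widehat{\mathcal H}=\Big\{h\in\mathcal H:\sum_j2^{-j}\big|P_{n_1}[\tilde m(e_j)-b(h,e_j)]\big|\le n^{-1/4}\Big\}.$$
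Define $\widehat{\mathcal Q}$ symmetrically. Let $\hat q\in\widehat{\mathcal Q}$ minimize the oscillation of $h\mapsto P_{n_1}\varphi(h,q)$ over $\widehat{\mathcal H}$. If $\widehat{\mathcal Q}$ is empty, take $\hat q=0$.

On a second sample of size $n$, let $\hat\psi_h$ and $\hat\sigma_h$ be the mean and standard deviation of $\varphi(h,\hat q)$. With $z$ the $1-\alpha/2$ standard normal quantile, let $I_n$ be the convex hull of
$$\bigcup_{h\in\widehat{\mathcal H}}\Big[\hat\psi_h\pm z\,(\hat\sigma_h+n^{-1/8})/\sqrt n\Big].$$

**Theorem 6.**

- **a)** $\liminf_n\inf\Pr\big(Pm(h_0)\in I_n\big)\ge1-\alpha$, where the infimum is over all $P$ and all primal solutions $h_0\in\mathcal H$. No dual solution has to exist.
- **b)** The length of $I_n$ is $O_P(n^{-1/2})$ uniformly over all $P$ satisfying Assumption 2.
- **c)** At each such $P$ whose solutions are unique up to null sets, the endpoints of $I_n$ are
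$$P_n\varphi(h_0,q_0)\pm z\sigma_0/\sqrt n+o_P(n^{-1/2}),$$
where $\sigma_0^2=\mathrm{Var}\,\varphi(h_0,q_0)$ and $P_n$ refers to the second sample.

The interval may be wide when $\mathcal Q$ contains no dual solution, in line with the impossibility result of Smucler et al. (2025). When the solutions are unique, uniform validity costs only the arbitrarily small share of data spent on the first sample.

## 6 Discussion

A target can be learned at the oracle rate even when its nuisance cannot be estimated. For classes of equal complexity, the minimax rate depends on whether the image of the operator is known to be simple, and not on how fast its spectrum decays.

The balancing step cannot be replaced by black-box estimates with small weak errors. In the construction of Appendix C with $\eta=1$, the estimates $\hat h=\hat q=0$ both have weak error $\sigma$, yet no procedure reliably determines the sign of $\psi=\pm\sigma$.

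Open questions include the exact benefit of source conditions when the exponents are unequal, versions for empirical $L_2$ entropy, and efficient algorithms beyond the Donsker regime.

## Appendix A: Preliminaries

We use the following standard facts. See Boucheron et al. (2013, Chapters 6 and 11–13) and van der Vaart and Wellner (1996, Sections 2.5, 2.10, 2.14 and Lemma 3.4.2).

**(F1) Symmetrization and contraction.** We have $\mathbb E\sup_{g\in\mathcal G}|(P_n-P)g|\le2\mathcal R_n(\mathcal G)$. If $\mathcal G$ is bounded by $K$, then $\mathcal R_n(\{g^2:g\in\mathcal G\})\le4K\mathcal R_n(\mathcal G)$. Multiplying the terms of a Rademacher sum by fixed numbers in $[-u,u]$ multiplies its expected absolute supremum by at most $u$.

**(F2) Talagrand's inequality.** If $\|g\|_\infty\le K$ and $\|g\|\le\rho$ on $\mathcal G$, then with probability at least $1-e^{-t}$,
$$\sup_g|(P_n-P)g|\le2\,\mathbb E\sup_g|(P_n-P)g|+C\big(\rho\sqrt{t/n}+Kt/n\big).$$

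**(F3) Convex concentration.** If $F$ is convex and $M$-Lipschitz on $\mathbb R^n$, then $\Pr(F(\xi)\ge\mathbb EF(\xi)+x)\le e^{-x^2/(8M^2)}$.

**(F4) Entropy bounds.** A bounded class of complexity $p$ has $\mathcal R_n(\mathcal W)=\tilde O(n^{-\min\{1/2,1/p\}})$, with a logarithm only at $p=2$. If $p<2$, then $\mathcal R_n(\mathcal W(r))\le r^2$ whenever $r$ exceeds a constant multiple of $n^{-1/(2+p)}$.

**(F5) Donsker classes.** A bounded class with finite sup-norm entropy integral has $\mathbb E\sup_g|(P_n-P)g|=O(n^{-1/2})$ uniformly in $P$. It is Donsker, and so is its closed convex hull. In a Donsker class, $(P_n-P)(g-g')=o_P(n^{-1/2})$ uniformly over pairs with $\|g-g'\|\le a_n$, for any $a_n\to0$.

## Appendix B: Proofs from Section 3

**Proof of Lemma 1.** By symmetry it suffices to prove the primal claims with failure probability $e^{-t}$. Write $\delta=\delta_h$. The case $\delta=1$ is immediate, since $\|T(h-h_0)\|\le2B$.

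For a skeleton point $g$, let $v_g=T(g-h_0)$. The function $2b(g,k)-2\tilde m(k)-k^2$ is bounded by $12B^2$ and has $L_2$ norm at most $6B\|k\|$. Its mean is
$$2\langle v_g,k\rangle-\|k\|^2=\|v_g\|^2-\|v_g-k\|^2 .$$
Apply (F2) to each such function with $n\delta^2$ in place of $t$. There are at most $e^{n\delta^2-t}$ pairs $(g,k)$. So with probability at least $1-e^{-t}$, every empirical mean is within $C_1(\delta\|k\|+\delta^2)$ of its expectation.

Some skeleton point $g$ has $\|g-h_0\|_\infty\le2\delta$, and hence $\|v_g\|\le2B\delta$. For this point,
$$J(g)\le\max_k\big\{(4B+C_1)\delta\|k\|-\|k\|^2\big\}+C_1\delta^2\le C_0\delta^2,\qquad C_0:=\tfrac14(4B+C_1)^2+C_1 .$$
Thus $h_0\in\widehat{\mathcal H}$.

Conversely, suppose $J(g)\le C_0\delta^2$, and choose $k\in\mathcal F_h$ with $\|v_g-k\|\le\delta$. Then
$$\|v_g\|^2-\delta^2-C_1(\delta\|v_g\|+2\delta^2)\le C_0\delta^2,$$
so $\|v_g\|\le C\delta$. Any $h$ within $2\delta$ of $g$ then has $\|T(h-h_0)\|\le(C+2B)\delta$. ∎

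**Proof of Lemma 2.** For (a), we chain over $\mathcal G$ alone, in the manner of Maurer (2016). Condition on the sample. Let $\hat\rho^2=\sup_fP_nf^2$, let $\widehat{\mathcal R}$ be the conditional Rademacher complexity of $\mathcal W$, and define the seminorm
$$F(a)=\sup_{f\in\mathcal W}\Big|\frac1n\sum_i\xi_if(O_i)a(O_i)\Big|.$$
If $\|a\|_\infty\le u$, then $\mathbb E_\xi F(a)\le u\widehat{\mathcal R}$ by (F1). Moreover, $F(a)$ is convex and $(u\hat\rho/\sqrt n)$-Lipschitz in $\xi$. By (F3), any $M$ such functions satisfy
$$\mathbb E_\xi\max_aF(a)\le u\big(\widehat{\mathcal R}+C\hat\rho\sqrt{\log(2M)/n}\big).\tag{6}$$

Let $u_j=K2^{-j}$. Let $\pi_jg$ be a nearest point to $g$ in a $u_j$-skeleton of $\mathcal G$ for $j\ge1$, and let $\pi_0g=0$. Then $g=\sum_{j\ge1}(\pi_jg-\pi_{j-1}g)$, which is a finite sum. The $j$th increment has sup norm at most $6u_j$ and takes at most $N(\mathcal G,u_j)^2$ values. Summing (6) over $j$ gives
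$$\mathbb E_\xi\max_{g\in\mathcal G}F(g)\le C_K(\widehat{\mathcal R}+\hat\rho w).$$
By (F1), $\mathbb E\hat\rho^2\le\rho^2+8K\mathcal R_n(\mathcal W)$. Taking expectations, symmetrizing, and using $w\sqrt{\mathcal R_n(\mathcal W)}\le\mathcal R_n(\mathcal W)+w^2$, we get
$$\mathbb E\sup_{f,g}|(P_n-P)(fg)|\le C_K\big(\mathcal R_n(\mathcal W)+\rho w+w^2\big).$$
Now apply (F2).

For (b), part (a) applied to $\mathcal W(r)$ gives $|(P_n-P)(fg)|\le C_Kr^2$ on that set. Rescaling $f$ to norm $r$ gives the first inequality on all of $\mathcal W$.

For the second inequality, let $M\ge1$. Since $\mathcal W$ is star-shaped, $\mathcal R_n(\mathcal W(Mr))\le Mr^2$. By (F1) and (F2), with probability at least $1-e^{-t}$,
$$\sup_{f\in\mathcal W(Mr)}|(P_n-P)f^2|\le C_K'Mr^2,$$
where $C_K'\ge1$ does not depend on $M$. Take $M=4C_K'$, so that the bound equals $M^2r^2/4$. If $\|f\|>Mr$, rescaling to norm $Mr$ gives $|(P_n-P)f^2|\le\|f\|^2/4$. ∎

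## Appendix C: Proofs from Section 4

**Proof of Theorem 3.** Constants here may also depend on $K$, $t$ and the exponents.

*The nuisance term.* If $p_h'<\infty$, let $\mathcal F_h$ be a $(\delta_h/2)$-skeleton of the critic class. Since $p_h\le p_h'$, the radius $\delta_h=\min\{1,Cn^{-1/(2+p_h')}\}$ is admissible. If $p_h'=\infty$, take $\delta_h=1$.

If $p_q\le2$, take $\eta_q=1/n$. The two terms of (3) involving $\eta_q$ are then $\tilde O(n^{-1/2})$. If $p_q>2$, take $\eta_q=(n\delta_h^2)^{-1/p_q}$. These terms are then at most
$$\eta_q\delta_h+C\eta_q^{1-p_q/2}n^{-1/2}\le Cn^{-1/p_q}\delta_h^{1-2/p_q}\le Cn^{-\kappa(p_q,p_h')} .$$
The symmetric choices of $\delta_q$ and $\eta_h$ give $\varepsilon_n=\tilde O(n^{-\kappa})$.

*Parts (a) and (b).* For (a), take $\mathcal W=\{1\}$ and $\lambda=0$, and let $\hat\psi$ be the mean of $\varphi(\hat h,\hat q)$ on $S_3$. Theorem 1(a) and Hoeffding's inequality give the claim.

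For (b), use empirical risk minimization on $S_3$. Lemma 2(a) with $\mathcal G=\{\varphi(\hat h,\hat q)\}$ gives $\mathrm{Rate}\le C(\mathcal R_n(\Theta)+n^{-1/2})$. Apply Theorem 2(a) and (F4).

*Parts (c) and (d).* Let $\hat\theta$ minimize the empirical plug-in risk over a class $\Theta_1\subseteq\Theta$. Take $\mathcal W=\mathrm{star}(\Theta_1-\Theta_1)$, $\lambda=1$, and $r$ as in Theorem 1(b). Fix $\theta^\circ\in\Theta_1$ and put $f=\hat\theta-\theta^\circ$.

The plug-in loss difference is $f^2/2+f\,(\theta^\circ-\varphi(\hat h,\hat q))$, and its empirical mean is nonpositive. Lemma 2(b) therefore gives
$$\widehat L(\hat\theta)-\widehat L(\theta^\circ)\le\|f\|^2/8+Cr(\|f\|+r).$$
By (2) and Theorem 1(b),
$$\tfrac12\|\hat\theta-\tau_0\|^2-\tfrac12\|\theta^\circ-\tau_0\|^2\le\tfrac16\|f\|^2+Cr^2.\tag{7}$$

For (d), take $\Theta_1=\Theta$ and $\theta^\circ=\theta^\star$. By convexity the left side of (7) is at least $\|f\|^2/2$, so it is $O(r^2)$. Also $\mathcal W=\Theta-\Theta$ has complexity $p_\theta$. By (F4) we may take $r^2=\tilde O(\varepsilon_n^2+n^{-\min\{2/(2+p_\theta),1/p_\theta\}})$.

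For (c), let $\Theta_1$ be a $u$-skeleton with $u=n^{-1/(2+p_\theta)}$, and choose $\theta^\circ$ within $2u$ of $\tau_0$. The set $\mathcal W(r)$ is the star hull of at most $|\Theta_1|^2\le e^{Cnu^2}$ bounded functions of norm at most $r$. Bernstein's inequality and a union bound give $\mathcal R_n(\mathcal W(r))\le C(ru+u^2)$. So $r=C(u+\varepsilon_n)$ is allowed. Substituting $\|f\|^2\le2\|\hat\theta-\tau_0\|^2+8u^2$ into (7) gives $\|\hat\theta-\tau_0\|^2\le Cr^2$. ∎

**Proof of Theorem 4.** Let $s_1,s_2,\dots$ be the Rademacher functions on $[0,1]$, which are $\pm1$-valued, centered and orthonormal. For $\sigma\in(0,1/4]$ and $\eta\in(0,1]$, put
$$M=\lceil16e^{2n\sigma^2}\rceil,\qquad \Lambda=2n\sigma^2+4,$$
so that $\log(2M+1)\le\Lambda$.

*The family.* Under a reference law $P_*$, let $Z$ be uniform on $[0,1]$ and let $X,Y$ be uniform signs, all independent. Given these, let $A$ be a sign with mean $\sigma\eta X$. For $j\le M$ and $\omega=\pm1$, define
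$$\frac{dP_{j,\omega}}{dP_*}=1+\sigma s_j(Z)(X+\omega Y).$$
Under $P_{j,\omega}$, both $X$ and $Z$ remain uniform, and
$$\mathbb E[X\mid Z]=\sigma s_j(Z),\qquad\mathbb E[Y\mid Z]=\omega\sigma s_j(Z),$$
$$\mathbb E[s_l(Z)\mid X]=\sigma X\,1\{l=j\},\qquad\mathbb E[A\mid X]=\sigma\eta X .$$
Hence $h_0(x)=\omega x$ and $q_0=\eta s_j$ are solutions, and $\psi=\omega\sigma\eta$. The nonzero singular values of $T$ are $1$ and $\sigma$.

Take $\mathcal H=\{x\mapsto\pm x\}$ and $\mathcal Q=\{\eta s_l:l\le M\}$. Closedness holds with the primal critic class $\{0\}\cup\{\pm2\sigma s_l:l\le M\}$ and the dual critic class $\{0,\ x\mapsto-\sigma\eta x\}$.

*Indistinguishability.* Let $\bar P_\omega$ be the uniform mixture of the laws $P_{j,\omega}^n$ over $j$. The densities of $P_{j,\omega}$ and $P_{l,\omega}$ have inner product $1+2\sigma^21\{j=l\}$ under $P_*$. Therefore
$$\chi^2(\bar P_\omega\,\|\,P_*^n)=\frac{(1+2\sigma^2)^n-1}{M}\le\frac1{16}.$$
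Each mixture is thus within total variation $1/8$ of $P_*^n$, and the two mixtures are within $1/4$ of each other.

It follows that for any statistic $\zeta$, some $P_{j,\omega}$ has $\Pr(\omega\zeta\le0)\ge3/8$. Take $\zeta$ to be the output of the algorithm. On this event, the estimation error and the linear excess risk are at least $|\psi|$, and the square excess risk is at least $\psi^2/2$.

*Choice of parameters.* The two-element classes have every complexity, and so does $\Theta$. Set $\eta=\Lambda^{-1/p_q}$. The entropy of $\mathcal Q$ vanishes at scales $u\ge\eta$, and at smaller scales it is at most $\Lambda\le u^{-p_q}$. So $\mathcal Q$ has complexity $p_q$. In the same way, the primal critic class has complexity $p_h'$ with constant $5$ provided $\Lambda(2\sigma)^{p_h'}\le5$.

This condition holds for $\sigma=\frac14n^{-1/(2+p_h')}$. If $p_h'=\infty$, there is no condition and we take $\sigma=1/4$. In both cases, for $p_q>2$,
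$$|\psi|=\sigma\Lambda^{-1/p_q}\ge c\,n^{-1/p_q}\sigma^{1-2/p_q}\ge c'n^{-\kappa(p_q,p_h')}.$$
The condition also holds for $\sigma=\frac14n^{-1/2}$, which gives $|\psi|\ge cn^{-1/2}$. Exchanging $(X,A,h)$ with $(Z,Y,q)$ gives the exponent $\kappa(p_h,p_q')$. Choosing the best of these families proves the lower bounds.

*Well-posed families.* If $p_h'=p_q'=\infty$ and $\kappa<1/2$, the family above has $\sigma=1/4$, as required.

Now suppose all four exponents equal $p>2$. We use the same mixture argument with $X=Z$, so that $T$ is the identity. Let $Z,Y,A$ be independent and uniform under $P_*$, and use the densities $1+\sigma s_j(Z)(Y+\omega A)$ with $\sigma=\frac14n^{-1/(2+p)}$. Then $h_0=\sigma s_j$, $q_0=\omega\sigma s_j$ and $\psi=\omega\sigma^2$.

Take $\mathcal H=\mathcal Q=\{\pm\sigma s_l:l\le M\}$, with critic classes $\mathcal H-\mathcal H$. These have complexity $p$ because $2\Lambda(2\sigma)^p\le10$. The $\chi^2$ calculation is unchanged, and $\sigma^2=n^{-\kappa}/16$. ∎

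## Appendix D: Proofs from Section 5

The class $\mathcal K$ has entropy $O(\log^2(2/u))$. By Assumption 1, on bounded classes the map $(h,q)\mapsto\varphi(h,q)$ is Lipschitz both in the sup norm and in $L_2(P)$. It is also affine in each argument. By (F5), the class $\{\varphi(h,q):h\in\bar{\mathcal H},\ q\in\bar{\mathcal Q}\}$ is therefore Donsker.

The functions $e_j$ span a dense subspace of $L_2$. So $h$ is a primal solution if and only if $P[\tilde m(e_j)-b(h,e_j)]=0$ for all $j$, and likewise for the dual.

**Proof of Theorem 5.** Define
$$G(h)=\max_{q\in\bar{\mathcal Q}}P\varphi(h,q)-\psi .$$
This function is continuous, and it is nonnegative because $P\varphi(h,q_0)=\psi$. It vanishes at every primal solution. Conversely, if $G(h)=0$, taking $q=q_0\pm2^{-j}e_j$ gives $P[\tilde m(e_j)-b(h,e_j)]=0$ for all $j$. So the zero set of $G$ is exactly the set $\mathcal H_0$ of primal solutions in $\bar{\mathcal H}$.

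Let $\Delta=\sup_{h,q}|(P_n-P)\varphi(h,q)|=o_P(1)$. By the saddle property,
$$G(\hat h)\le\max_qP_n\varphi(\hat h,q)-\psi+\Delta\le P_n\varphi(h_0,\hat q)-\psi+\Delta\le2\Delta .$$
By compactness, a nearest point $h^\dagger\in\mathcal H_0$ to $\hat h$ satisfies $\|\hat h-h^\dagger\|_\infty=o_P(1)$. Symmetrically, there is a dual solution $q^\dagger\in\bar{\mathcal Q}$ with $\|\hat q-q^\dagger\|_\infty=o_P(1)$.

We have $P\varphi(h^\dagger,\hat q)=\psi$ and $P_n\varphi(\hat h,\hat q)\le P_n\varphi(h^\dagger,\hat q)$. Hence, by (F5),
$$P\varphi(\hat h,\hat q)-\psi\le(P-P_n)\big[\varphi(\hat h,\hat q)-\varphi(h^\dagger,\hat q)\big]=o_P(n^{-1/2}).$$
In the same way,
$$P\varphi(\hat h,\hat q)-\psi\ge(P-P_n)\big[\varphi(\hat h,\hat q)-\varphi(\hat h,q^\dagger)\big]=o_P(n^{-1/2}).$$
This proves (a).

For (b), the variance of $\varphi$ is continuous and positive on the compact set of solution pairs. It is therefore bounded away from zero at $(\hat h,\hat q)$ with probability tending to one. Condition on the first sample. The scores on the second sample are bounded and i.i.d., so the Berry–Esseen theorem applies and $\hat\sigma$ is ratio-consistent. Part (a) makes the bias negligible.

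For (c), uniqueness gives $\|\varphi(\hat h,\hat q)-\varphi(h_0,q_0)\|=o_P(1)$. Combine (F5) with (a). ∎

**Proof of Theorem 6.** For (a), the sum defining $\widehat{\mathcal H}$ has expectation at most $2B/\sqrt{n_1}$ at $h=h_0$. By Markov's inequality, $h_0\in\widehat{\mathcal H}$ with probability tending to one, uniformly.

Condition on the first sample. Whatever $\hat q$ is, the score $\varphi(h_0,\hat q)$ is bounded by $3B$ and has mean $Pm(h_0)$. Let $\sigma$ be its standard deviation. Since $|\hat\sigma_{h_0}^2-\sigma^2|=O_P(n^{-1/2})$ uniformly, we have $\hat\sigma_{h_0}+n^{-1/8}\ge\sigma+n^{-1/8}/2$ with probability tending to one. It remains to bound the probability that
$$\sqrt n\,|\hat\psi_{h_0}-Pm(h_0)|>z(\sigma+n^{-1/8}/2).$$
If $\sigma\ge n^{-1/4}$, the Berry–Esseen theorem bounds it by $\alpha+Cn^{-1/4}$. Otherwise, Chebyshev's inequality bounds it by $4n^{-1/4}/z^2$. This proves (a).

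For (b) and (c), work on the event that $h_0\in\widehat{\mathcal H}$ and $q_0\in\widehat{\mathcal Q}$, whose probability tends to one uniformly. Let $\Delta$ be the supremum, over both samples and over $(h,q)\in\widehat{\mathcal H}\times\widehat{\mathcal Q}$, of the absolute difference between the empirical and population means of $\varphi(h,q)-\varphi(h_0,q_0)$.

Since $P\varphi(\cdot,q_0)$ is constant, $P_{n_1}\varphi(\cdot,q_0)$ oscillates by at most $2\Delta$ over $\widehat{\mathcal H}$. By the choice of $\hat q$, so does $P_{n_1}\varphi(\cdot,\hat q)$. Hence $P\varphi(\cdot,\hat q)$ oscillates by at most $4\Delta$. It equals $\psi$ at $h_0$, so
$$\sup_{h\in\widehat{\mathcal H}}|\hat\psi_h-P_n\varphi(h_0,q_0)|\le5\Delta.\tag{8}$$
By (F5), $\Delta=O_P(n^{-1/2})$ uniformly in $P$. Since the $\hat\sigma_h$ are bounded, (b) follows.

For (c), consider the population version of the sum defining $\widehat{\mathcal H}$. It is continuous on the compact set $\mathcal H$ and vanishes only at solutions, and the empirical version converges to it uniformly in probability. By uniqueness, $\sup_{h\in\widehat{\mathcal H}}\|h-h_0\|=o_P(1)$, and likewise for $\widehat{\mathcal Q}$. Then (F5) gives $\Delta=o_P(n^{-1/2})$. The uniform law of large numbers gives $\sup_{h\in\widehat{\mathcal H}}|\hat\sigma_h-\sigma_0|=o_P(1)$. Together with (8), this proves (c). ∎
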